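\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,bm}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\TT{{\mathbb T}}
\def\B{\mathcal B}
\def\mc{\mathcal}
\def\mk{\mathfrak}
\def\g{\mathfrak g}
\def\bT{{\bf T}}
\def\Tf{{\bf T}_{\rm fin}}
\def\pp{\tilde{\bf p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Iso}{Iso}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{rem}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}
\title{Universality for large Mackey Lie algebras\\ by counting diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Penkov and Tsanov proved that a category $\bT_t$ of representations of a Mackey Lie algebra is universal among tensor categories with two finitely filtered objects and a pairing between them. We give a short self-contained proof. Once the socles of the basic tensor modules are known, a single count of diagrams shows that these modules are injective and determines all morphisms between them. Universality follows formally. We also recover the formulas for Ext-groups between simple objects, which the proof of universality no longer needs.
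\end{abstract}

\section{Introduction}

In this paper a {\it tensor category} is a $\CC$-linear abelian symmetric monoidal category whose tensor product is exact in each variable, as in \cite[\S2.5]{UTC}. Rigidity is not assumed, and functors are $\CC$-linear. For $t\in\NN$, Penkov and Tsanov \cite{PT} construct a tensor category $\bT_t$ from the Mackey Lie algebra of a vector space of dimension $\aleph_t$. Their main theorem \cite[Theorem~8.1]{PT} is a universal property. In any tensor category, two objects $X,Y$ with filtrations of length $t+2$ and a morphism $X\otimes Y\to{\bf 1}$ determine an essentially unique left exact symmetric monoidal functor from the finite-length part of $\bT_t$. We reprove this as Theorem~\ref{Theo Univ}.

The problem without filtrations was solved in \cite{DPS} and \cite{SS}. Chirvasitu and Penkov treated a filtration on one of the two objects in \cite{OTC}, \cite{RC}, and the case $t=0$ in \cite{UTC}, where the algebra $I$ of \S\ref{Sec I} was introduced. The proof in \cite{PT} builds on these papers. It computes socle filtrations, verifies the axioms of an ordered Grothendieck category, constructs injective resolutions of the simple objects, deduces Koszulity, and lists the quadratic relations among morphisms of injectives.

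We replace these five steps by one inequality. The basic objects $I_S$ are indexed by finite labelled sets $S$, and there are evident morphisms $I_{S'}\to I_S$ given by diagrams. These morphisms are linearly independent, which bounds $\dim\Hom(I_{S'},I_S)$ from below. Their kernels filter $I_{S'}$, and this bounds the same dimension from above by the same number. The equality shows that the diagrams form a basis, and it also forces $\Hom(\bullet,I_S)$ to be exact. The only input from representation theory is the socle of $I_S$, which we compute directly. Besides textbook algebra we use just one result, Schur--Weyl duality for traceless tensors over $\mk{gl}_n$.

Several ingredients have precedents. Lemma~\ref{Lemma interp} is a variant of \cite[Lemma~4.2]{OTC} and \cite[Lemmas~5.7, 5.8]{PT}, which also use a recursion on disjoint supports. The results of \S\ref{Sec tensor} are due to \cite{UTC} and \cite{PT}, and the first two steps in the proof of Proposition~\ref{Prop essential} adapt ideas from \cite[\S3.2]{UTC}. Our diagrams are a labelled version of the downwards walled Brauer category of Sam and Snowden \cite{SS}, and the passage from diagrams to a universal property follows their approach. The count is in the spirit of their criterion for an equivalence with a category of diagram modules \cite[\S2.1]{SS}. A different abstract criterion for injectivity is in \cite[\S4]{Snowden}.

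In \S2 we construct elements of the Mackey Lie algebra with prescribed values, and in \S3 we define $I$ and $\bT_t$. The socles are found in \S4, the count is made in \S5, and the theorem is deduced in \S6. In \S7, which is not needed for the theorem, we derive the Ext formulas of \cite{PT}.

\section{Basic notions}

\subsection{The Mackey Lie algebra}

Fix $t\in\NN$ and a set $\B$ of cardinality $\aleph_t$. Let $V^*$ and $\bar V$ be two copies of the space $\CC^{\B}$ of all functions on $\B$. For $0\le\alpha\le t+1$, let $V^*_\alpha\subset V^*$ and $\bar V_\alpha\subset\bar V$ consist of the vectors whose support has cardinality less than $\aleph_\alpha$. Put $V^*_{-1}=\bar V_{-1}=0$, $V_*:=V^*_0$ and $V:=\bar V_0$. For $-1\le\alpha\le t$ we call $V^*_{\alpha+1}/V^*_\alpha$ and $\bar V_{\alpha+1}/\bar V_\alpha$ the {\it layers of level} $\alpha$. All layers are infinite-dimensional. The pairing $\langle x,y\rangle=\sum_b x(b)y(b)$ of $x\in V^*$ and $y\in\bar V$ is defined when $x\in V_*$ or $y\in V$.

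The Mackey Lie algebra $\g=\mk{gl}^M(V,V_*)$ consists of the $\B\times\B$-matrices all of whose rows and columns have finite support. It acts on $\bar V$ by $\varphi\cdot y=\varphi y$ and on $V^*$ by $\varphi\cdot x=-\varphi^Tx$, preserving the filtrations and the pairing. The matrices with finitely many nonzero entries form an ideal $\g_0=V\otimes V_*$, which annihilates $V^*/V_*$ and $\bar V/V$. The automorphism $\varphi\mapsto-\varphi^T$ interchanges $V^*$ and $\bar V$, so each of the next two lemmas has a mirror image, which we use freely.

\subsection{Matrices with prescribed values}

\begin{lemma}\label{Lemma disjoint}
Let $E\subset V^*$ be finite-dimensional and $0\le\alpha\le t+1$. Any family of at most $\aleph_\alpha$ linear forms on $E$ vanishing on $E\cap V^*_\alpha$ can be represented by vectors of $V$ with pairwise disjoint supports.
\end{lemma}

\begin{proof}
Index the family by an ordinal at most $\omega_\alpha$ and use recursion. At each step, the union $D$ of the supports already chosen has cardinality less than $\aleph_\alpha$. A vector of $E$ vanishing outside $D$ lies in $V^*_\alpha$, so the next form kills it. Since $\dim E<\infty$, this form is a finite linear combination of coordinates outside $D$.
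\end{proof}

\begin{lemma}\label{Lemma interp}
Let $E\subset V^*$ and $\bar E\subset\bar V$ be finite-dimensional, and let $-1\le\beta\le t$. Let $\xi$ be a linear form on $\bar E$ vanishing on $\bar E\cap\bar V_\beta$. Let $z\in\bar V_{\beta+1}$ be orthogonal to $E\cap V_*$, and to all of $E$ if $\beta=-1$. Then there is $\varphi\in\g$ with
$$
\varphi\cdot E=0\;,\qquad \varphi\cdot y=\xi(y)z\quad\text{for } y\in\bar E\;.
$$
If $\beta=-1$, one can take $\varphi\in\g_0$.
\end{lemma}

\begin{proof}
If $\beta=-1$, represent $\xi$ by a vector of $V_*$ and take $\varphi=z\otimes\xi$. Let $\beta\ge0$. Call a family of vectors {\it point-finite} if each $b\in\B$ lies in only finitely many of their supports. We claim that $z$ is the sum of a point-finite family of at most $\aleph_\beta$ vectors $\eta_j\in V$, each orthogonal to $E$.

Let $D_\alpha$ be the union of the supports of the vectors of $E\cap V^*_\alpha$, so that $|D_\alpha|<\aleph_\alpha$. Cut $z$ into at most $\aleph_\beta$ pieces $u_i\in V$, namely its restriction to $D_0$ and its nonzero coordinates outside $D_0$, taken one at a time. Sort the pieces into classes $0,\dots,t+1$. The first piece goes to class $0$, a piece supported in $D_{\alpha+1}\setminus D_\alpha$ goes to class $\alpha$, and the rest go to class $t+1$. Class $\alpha$ has at most $\aleph_\alpha$ members, all orthogonal to $E\cap V^*_\alpha$. Lemma~\ref{Lemma disjoint} gives vectors $u_{i,1},u_{i,2},\ldots\in V$ inducing the same form on $E$ as $u_{i,0}:=u_i$, such that within each class all $u_{i,n}$ with $n\ge1$ have disjoint supports. The family of all $u_{i,n}$ is point-finite, so the telescoping sum
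$$
z=\sum_i\sum_{n\ge0}(u_{i,n}-u_{i,n+1})
$$
proves the claim.

By the mirror image of Lemma~\ref{Lemma disjoint}, there are vectors $\xi_j\in V_*$ with disjoint supports, each inducing $\xi$ on $\bar E$. The matrix $\varphi=\sum_j\eta_j\otimes\xi_j$ has finite rows and columns because both families are point-finite. For $x\in E$ and $y\in\bar E$ we get $\varphi^Tx=\sum_j\langle x,\eta_j\rangle\xi_j=0$ and $\varphi y=\xi(y)\sum_j\eta_j=\xi(y)z$.
\end{proof}

\section{The module $I$}\label{Sec I}

Let $I$ be the commutative algebra generated by symbols $\pp(x,y)$, bilinear in $x\in V^*$ and $y\in\bar V$, with the relations $\pp(x,y)=\langle x,y\rangle$ whenever the right-hand side is defined. This is the algebra $S^\bullet Q/\langle1-\iota(1)\rangle$ of \cite[\S3]{PT}. It is the polynomial algebra on the elements $\pp(x,y)$, where $x$ runs over a basis of $V^*$ modulo $V_*$ and $y$ over a basis of $\bar V$ modulo $V$. The Lie algebra $\g$ acts on $I$ by derivations. The ideal $\g_0$ acts trivially, because $\langle\varphi\cdot x,y\rangle+\langle x,\varphi\cdot y\rangle=0$ for $\varphi\in\g_0$ and all $x,y$.

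Let $\TT=\TT_t$ be the category of subquotients of arbitrary direct sums of the $\g$-modules $(V^*)^{\otimes l}\otimes\bar V^{\otimes m}$. It contains $I$. Let ${\bf M}$ be the abelian category of $I$-modules in $\TT$, with morphisms linear over both $I$ and $\g$. The category $\bT=\bT_t$ is the full subcategory of objects that are free over $I$, with tensor product $\otimes_I$. We shall see that $\bT={\bf M}$. The map $\pp$ extends $I$-linearly to a pairing
$$
{_I}{\bf p}:(I\otimes V^*)\otimes_I(I\otimes\bar V)\to I\;.
$$

\section{Tensor modules}\label{Sec tensor}

A {\it type} is a finite set $S$ whose elements, called {\it slots}, each have a side (left or right) and a level $\alpha_s\in\{-1,\dots,t\}$. Slots of level $-1$ are {\it inner}, and the others are {\it outer}. We write $S=S^-\sqcup S^+$ accordingly. Let $\Iso(S',S)$ be the set of bijections preserving sides and levels, and put $\mk S_S:=\Iso(S,S)$. Define
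$$
J_S:=\bigotimes_{s\ {\rm left}}V^*/V^*_{\alpha_s}\otimes\bigotimes_{s\ {\rm right}}\bar V/\bar V_{\alpha_s}\;.
$$
Let $L_S\subset J_S$ consist of the tensors that lie in the layer of level $\alpha_s$ in each slot $s$ and are killed by the contraction of any left inner slot with any right inner slot. Put
$$
I_S:=I\otimes J_S\;,\qquad K_S:=I\otimes L_S\;.
$$
The $I_S$ are the modules $I_{\bm l}$ of \cite{PT}. We identify $J_S$ with $1\otimes J_S\subset I_S$.

Let $\bm\lambda=(\lambda_\bullet;\mu_\bullet)$ be a pair of sequences of Young diagrams indexed by $-1,\dots,t$. It determines a type $S$, with $|\lambda_\alpha|$ left and $|\mu_\alpha|$ right slots of level $\alpha$, and a simple $\mk S_S$-module $\CC^{\bm\lambda}$. We denote by $L_{\bm\lambda},K_{\bm\lambda},I_{\bm\lambda}$ the multiplicity spaces of $\CC^{\bm\lambda}$ in $L_S,K_S,I_S$. Thus $L_S=\bigoplus\CC^{\bm\lambda}\otimes L_{\bm\lambda}$ and $K_{\bm\lambda}=I\otimes L_{\bm\lambda}$.

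\subsection{Simple modules}

We recall the classical duality \cite{Koike}. For $n\ge l+m$, the joint kernel of all contractions on $(\CC^{n*})^{\otimes l}\otimes(\CC^n)^{\otimes m}$ decomposes under $\mk S_l\times\mk S_m\times\mk{gl}_n$ as $\bigoplus_{|\lambda|=l,|\mu|=m}\CC^\lambda\otimes\CC^\mu\otimes V_{\lambda;\mu}(n)$. Here $V_{\lambda;\mu}(n)$ is the simple $\mk{gl}_n$-module of highest weight $(\mu_1,\mu_2,\dots,-\lambda_2,-\lambda_1)$. The case $l=0$ is ordinary Schur--Weyl duality.

\begin{prop}\label{Prop simple}
The $\g$-modules $L_{\bm\lambda}$ are simple, pairwise nonisomorphic, and have only scalar endomorphisms.
\end{prop}

\begin{proof}
Choose a basis in each layer of level $\ge0$. Let $\mk h$ be the direct sum of $\g_0$ and the Lie algebras of finite matrices on these layers. Here $\g_0$ acts on $V_*$ and $V$, and every other summand acts only on its own layer. Then $\mk h$ is a directed union of finite sums of algebras $\mk{gl}_n$. By the duality, the $L_{\bm\lambda}$ are directed unions of simple modules over these sums, nonisomorphic for distinct $\bm\lambda$ once the ranks are large. Burnside's theorem therefore gives the following property: any linear operators on finitely many distinct $L_{\bm\lambda}$ agree, on a given finite set of vectors, with one element of $U(\mk h)$.

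The same property for $U(\g)$ implies the proposition. So it suffices to show that each element of $\mk h$ agrees with an element of $\g$ on any finite set of vectors in the layers. This is clear for $\g_0$. By linearity and symmetry, it remains to treat an operator $y\mapsto\xi(y)z$ on $\bar V_{\beta+1}/\bar V_\beta$ with $\beta\ge0$. Let $E,\bar E$ be spanned by representatives of the given vectors. Extend $\xi$ to $\bar V/\bar V_\beta$, and choose a representative of $z$ vanishing on the finite set that supports $E\cap V_*$. The element $\varphi$ of Lemma~\ref{Lemma interp} kills $E$ and $\bar E\cap\bar V_\beta$ and maps $\bar E$ into $\bar V_{\beta+1}$. Hence it acts as required on the given vectors of this layer, and by zero on those of the other layers.
\end{proof}

\subsection{The socle of $I_S$}

\begin{lemma}\label{Lemma polar}
Let $u_1,\dots,u_n\in J_S$ with $u_1\ne0$. There is a product $\theta\in U(\g)$ of elements of $\g$ such that $\theta u_k\in L_S$ for all $k$ and $\theta u_1\ne0$. If all slots are inner, the factors can be taken in $\g_0$.
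\end{lemma}

\begin{proof}
Choose finite-dimensional $E\subset V^*$ and $\bar E\subset\bar V$ such that each $u_k$ is a sum of pure tensors with entries in $E$ and $\bar E$. For each slot $s$ choose a linear form $\xi_s$ on $E/(E\cap V^*_{\alpha_s})$ or $\bar E/(\bar E\cap\bar V_{\alpha_s})$, according to its side, so that $(\bigotimes_s\xi_s)(u_1)\ne0$. Next choose vectors $z_s$ in $V^*_{\alpha_s+1}$ or $\bar V_{\alpha_s+1}$, according to the side of $s$, such that:
\begin{enumerate}
\item[(a)] the $z_s$ of a given side and level $\alpha$ are linearly independent modulo $E+V^*_\alpha$, respectively $\bar E+\bar V_\alpha$;
\item[(b)] $z_s$ is orthogonal to every vector of $E$ or $\bar E$, and to every $z_r$, with which its pairing is defined.
\end{enumerate}
They can be chosen one at a time, since (b) imposes finitely many linear conditions and the layers are infinite-dimensional.

Let $E',\bar E'$ be obtained from $E,\bar E$ by adjoining the $z_s$. If $e+\sum c_sz_s\in V^*_\alpha$ with $e\in E$, then $c_s=0$ whenever $\alpha_s\ge\alpha$, by (a) applied to the highest level that occurs. The same holds on the right. So each $\xi_s$ extends by $\xi_s(z_r)=0$ to a form on $E'$ or $\bar E'$ that vanishes on the intersection with $V^*_{\alpha_s}$ or $\bar V_{\alpha_s}$. Also, $E'\cap V_*$ and $\bar E'\cap V$ are spanned by $E\cap V_*$, $\bar E\cap V$ and the inner $z_r$. By (b), Lemma~\ref{Lemma interp} now yields $\varphi_s\in\g$ acting by $v\mapsto\xi_s(v)z_s$ on the space $E'$ or $\bar E'$ of the side of $s$, and by zero on the other one. For inner $s$ we have $\varphi_s\in\g_0$.

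Put $\theta=\prod_s\varphi_s$. Every $\varphi_s$ kills every $z_r$, so in a nonzero term of $\theta(\bigotimes_rv_r)$ each slot is acted on exactly once:
$$
\theta\Big(\bigotimes_rv_r\Big)=\sum_\sigma\bigotimes_r\xi_{\sigma(r)}(v_r)\,z_{\sigma(r)}\;,
$$
where $\sigma$ runs over the side-preserving permutations of $S$. The vector $z_{\sigma(r)}$ is zero in the slot $r$ unless $\alpha_{\sigma(r)}\ge\alpha_r$. Hence only $\sigma\in\mk S_S$ contribute. For these $\sigma$ the tensors $\bigotimes_rz_{\sigma(r)}$ lie in $L_S$ by (b) and are linearly independent by (a). The coefficient of $\bigotimes_rz_r$ in $\theta u_1$ is $(\bigotimes_s\xi_s)(u_1)\ne0$.
\end{proof}

\begin{prop}\label{Prop essential}
Every nonzero $\g$-submodule $N\subset I_S$ meets $L_S$ nontrivially.
\end{prop}

\begin{proof}
Write a nonzero element of $N$ as $\sum n_k\otimes u_k$, with linearly independent $n_k\in I\otimes J_{S^+}$ and nonzero $u_k\in J_{S^-}$. Since $\g_0$ kills $I\otimes J_{S^+}$, Lemma~\ref{Lemma polar} for $S^-$ produces a nonzero $u\in N\cap(I\otimes J_{S^+}\otimes L_{S^-})$.

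Next we remove the coefficients in $I$. Write $u=\sum f_k\otimes w_k$ with $f_k\in I$ and linearly independent $w_k\in J_{S^+}\otimes L_{S^-}$. Choose finite-dimensional $E,\bar E$ containing representatives of all vectors that occur in the $f_k$ and $w_k$. Let $(x_i)$ be a basis of $E$ modulo $E\cap V_*$ and $(y_j)$ a basis of $\bar E$ modulo $\bar E\cap V$. The $f_k$ are polynomials in the variables $\pp(x_i,y_j)$. Fix $i,j$ and apply Lemma~\ref{Lemma interp} with $\beta=0$, with $\xi$ dual to $y_j$, and with $z\in V$ orthogonal to $E\cap V_*$ and dual to $x_i$. The resulting $\varphi$ kills $E$ and $\bar E\cap V$ and maps $\bar E$ into $V$, so it kills every $w_k$. On polynomials in our variables it acts as $\partial/\partial\pp(x_i,y_j)$. Differentiating $u$ along a monomial of maximal degree, we obtain a nonzero element of $N\cap J_S$.

Finally, apply Lemma~\ref{Lemma polar} to this element.
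\end{proof}

\begin{coro}\label{Coro socle}
The objects $K_{\bm\lambda}$ of ${\bf M}$ are simple, so $K_S$ is semisimple of finite length. Moreover,
$$
\dim\Hom_{\bf M}(K_{S'},I_S)=|\Iso(S',S)|\;.
$$
\end{coro}

\begin{proof}
By Propositions~\ref{Prop simple} and \ref{Prop essential}, a nonzero subobject of $K_{\bm\lambda}$ contains $L_{\bm\lambda}$, which generates $K_{\bm\lambda}$ over $I$. By the same propositions,
$$
\Hom_{\bf M}(K_{S'},I_S)=\Hom_\g(L_{S'},I_S)=\Hom_\g(L_{S'},L_S)\;.
$$
This space is zero if $S'\not\cong S$. Otherwise its dimension is $\sum(\dim\CC^{\bm\lambda})^2=|\mk S_S|$.
\end{proof}

\section{The category $\bT_t$}

\subsection{Diagrams}

\begin{definition}\label{Def diagram}
A diagram $d:S'\to S$ consists of a set of disjoint pairs in $S'$, each formed by a left inner and a right inner slot, and a bijection from the remaining slots onto $S$ that preserves sides and does not lower levels.
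\end{definition}

Diagrams are composed by composing the bijections and collecting the pairs. This makes sense because a slot mapped to an inner slot is itself inner. Types and diagrams form a symmetric monoidal category under disjoint union, with isomorphisms $\Iso(S',S)$. Define the {\it weight} of a type by $w(S):=\sum_{s}(\alpha_s+\frac12)$. Removing a pair, or raising a level by one, adds $1$ to the weight. So every noninvertible diagram strictly increases the weight.

A diagram $d$ defines a morphism $d:I_{S'}\to I_S$. It applies ${_I}{\bf p}$ to each pair and moves every other entry to its new slot by the canonical projection. This respects composition and takes disjoint unions to $\otimes_I$. Furthermore,
\begin{equation}\label{For kernel}
K_S\text{ is the joint kernel of the noninvertible diagrams with source }S.
\end{equation}
Indeed, the joint kernel of the diagrams that only raise levels is the tensor product of $I$ with the layers. On this submodule, ${_I}{\bf p}$ is the $I$-linear extension of the usual contraction.

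\begin{lemma}\label{Lemma indep}
The diagrams $S'\to S$ define linearly independent morphisms $I_{S'}\to I_S$.
\end{lemma}

\begin{proof}
Fill the slots of $S'$ with vectors $v_s$ that are linearly independent modulo $V^*_t$ on the left and modulo $\bar V_t$ on the right. A diagram sends $\bigotimes v_s$ to the product of the variables $\pp(v_s,v_r)$ over its pairs, times the tensor of the remaining vectors in their new slots. For distinct diagrams, these are distinct members of a monomial basis of $I\otimes J_S$.
\end{proof}

\begin{lemma}\label{Lemma filtr}
Let $d_k:S'\to S_k$, $k=1,\dots,n$, represent the diagrams with source $S'$ up to isomorphism of the target, with $w(S_1)\ge\dots\ge w(S_n)$. Then $I_{S'}$ has a filtration $I_{S'}=N_0\supset\dots\supset N_n=0$ in ${\bf M}$ such that $N_{k-1}/N_k$ embeds in $K_{S_k}$.
\end{lemma}

\begin{proof}
Put $N_k=\ker d_1\cap\dots\cap\ker d_k$. Then $N_n=0$, since $d_n$ is invertible. If $e$ is a noninvertible diagram with source $S_k$, then $ed_k$ is equivalent to some $d_j$ with $j<k$, so it kills $N_{k-1}$. By (\ref{For kernel}), $d_k$ maps $N_{k-1}$ into $K_{S_k}$, and the kernel of this map is $N_k$.
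\end{proof}

Let $\Tf\subset{\bf M}$ be the category of subquotients of finite direct sums of the $I_S$. By Lemma~\ref{Lemma filtr} and Corollary~\ref{Coro socle}, its objects have finite length, with composition factors among the $K_{\bm\lambda}$. Any $M\in{\bf M}$ is a quotient of $I\otimes M$, hence a subquotient of a direct sum of modules $I_S$. Thus $M$ is the directed union of its subobjects lying in $\Tf$. It therefore has a transfinite composition series whose factors $I\otimes L_{\bm\lambda}$ are free over $I$, and so $M$ is free over $I$.

We conclude that $\bT={\bf M}$, that $\otimes_I$ is exact on $\bT$, and that $\Tf$ is the tensor subcategory of objects of finite length. It is the category so denoted in \cite[\S8]{PT}.

\subsection{The count}

\begin{theorem}\label{Theo count}
\begin{enumerate}
\item[{\rm(a)}] The diagrams $S'\to S$ form a basis of $\Hom_\bT(I_{S'},I_S)$.
\item[{\rm(b)}] Each $I_S$ is injective in $\Tf$.
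\item[{\rm(c)}] Every object of $\Tf$ embeds in a finite direct sum of objects $I_S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $S$. For $M\in\Tf$ put $h(M):=\dim\Hom_\bT(M,I_S)$, and let $\ell(M)$ be the sum of $h(K)$ over the composition factors $K$ of $M$, with multiplicities. The function $\ell$ is finite by Corollary~\ref{Coro socle}. On short exact sequences $\ell$ is additive and $h$ is subadditive. Hence $h\le\ell$, with equality on semisimple objects.

Let $c$ be the number of diagrams $S'\to S$. In the notation of Lemma~\ref{Lemma filtr}, each of them equals $gd_k$ for a unique $k$ and a unique $g\in\Iso(S_k,S)$. Lemma~\ref{Lemma indep}, Lemma~\ref{Lemma filtr} and Corollary~\ref{Coro socle} give
$$
c\;\le\;h(I_{S'})\;\le\;\ell(I_{S'})\;\le\;\sum_k\ell(K_{S_k})\;=\;\sum_k|\Iso(S_k,S)|\;=\;c\;.
$$
This proves (a), and shows that $h=\ell$ on finite direct sums of the $I_{S'}$.

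Suppose that $0\to M'\to M\to M''\to0$ is exact and $h(M)=\ell(M)$. Then
$$
\ell(M)=h(M)\le h(M')+h(M'')\le\ell(M')+\ell(M'')=\ell(M)\;,
$$
so $h=\ell$ on $M'$ and on $M''$. Therefore $h=\ell$ on all of $\Tf$. Thus $h$ is additive, which means that $\Hom_\bT(\bullet,I_S)$ is exact. This is (b).

The socle of $M\in\Tf$ is a finite sum of objects $K_{\bm\lambda}$, so it embeds in a finite sum of objects $I_S$. By (b) the embedding extends to $M$. The kernel of the extension meets the socle trivially and hence is zero.
\end{proof}

\section{Universality}

\begin{theorem}\label{Theo Univ}
{\rm(\cite[Theorem~8.1]{PT})} Let $(\mc D,\otimes,{\bf 1})$ be a tensor category. Suppose given a morphism ${\bf q}:X\otimes Y\to{\bf 1}$ in $\mc D$ and chains of subobjects
$$
0=X_{-1}\subset X_0\subset\dots\subset X_{t+1}=X\;,\qquad 0=Y_{-1}\subset Y_0\subset\dots\subset Y_{t+1}=Y\;.
$$
\begin{enumerate}
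\item[{\rm(i)}] There is a left exact symmetric monoidal functor $\Phi:\Tf\to\mc D$ that takes ${_I}{\bf p}$ to ${\bf q}$ and, for $-1\le\alpha<\beta\le t$, takes the projections
$$
I\otimes V^*/V^*_\alpha\to I\otimes V^*/V^*_\beta\;,\qquad I\otimes\bar V/\bar V_\alpha\to I\otimes\bar V/\bar V_\beta
$$
to the projections $X/X_\alpha\to X/X_\beta$ and $Y/Y_\alpha\to Y/Y_\beta$. It is unique up to monoidal isomorphism.
\item[{\rm(ii)}] If $\mc D$ is a Grothendieck category, then $\Phi$ extends to a left exact functor $\bT\to\mc D$. The extension is symmetric monoidal if the tensor product of $\mc D$ commutes with direct sums.
\end{enumerate}
\end{theorem}

Left exactness gives $\Phi(I\otimes V^*_\alpha)=X_\alpha$ and $\Phi(I\otimes\bar V_\alpha)=Y_\alpha$. The inclusions in the chains need not be strict, so shorter filtrations are covered too.

For the proof, let $\mc I\subset\Tf$ be the full subcategory of finite direct sums of the $I_S$. We need a standard fact.

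\begin{lemma}\label{Lemma extend}
Every functor $\Phi_0:\mc I\to\mc D$ extends to a left exact functor on $\Tf$. If two functors $\Tf^{\,n}\to\mc D$ are left exact in each variable, then any natural transformation between their restrictions to $\mc I^n$ extends uniquely, and isomorphisms extend to isomorphisms.
\end{lemma}

\begin{proof}
By Theorem~\ref{Theo count}, each $M\in\Tf$ has an injective resolution $M^\bullet$ with terms in $\mc I$. Put $\Phi(M)=\ker(\Phi_0M^0\to\Phi_0M^1)$. This is the usual construction of a zeroth derived functor. It is functorial because morphisms lift to resolutions uniquely up to homotopy, and it is left exact by the horseshoe lemma. The second assertion follows, one variable at a time, from the equality $\Psi M=\ker(\Psi M^0\to\Psi M^1)$ for left exact $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo Univ}]
Put
$$
\Phi_0(I_S):=\bigotimes_{s\ {\rm left}}X/X_{\alpha_s}\otimes\bigotimes_{s\ {\rm right}}Y/Y_{\alpha_s}\;.
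$$
Let a diagram act by ${\bf q}$ on its pairs, and by the projections and the symmetry of $\mc D$ on the other slots. This respects composition and disjoint union. By Theorem~\ref{Theo count}(a), it defines a symmetric monoidal functor $\Phi_0:\mc I\to\mc D$. Let $\Phi$ be its left exact extension.

The bifunctors $\Phi M\otimes\Phi N$ and $\Phi(M\otimes_IN)$ are left exact in each variable. By Lemma~\ref{Lemma extend}, the isomorphism between them on $\mc I^2$ extends to $\Tf^{\,2}$. The associativity, symmetry and unit axioms hold on $\mc I$, and hence everywhere by the uniqueness in that lemma. So $\Phi$ is symmetric monoidal.

Let $\Phi'$ be another functor as in (i). Its monoidal structure identifies $\Phi'(I_S)$ with $\Phi_0(I_S)$. Every diagram is built from the pairing, the projections and the symmetry by tensor products and composition. By Theorem~\ref{Theo count}(a), the identification is thus a monoidal natural isomorphism on $\mc I$. By Lemma~\ref{Lemma extend} it extends to an isomorphism $\Phi'\cong\Phi$, which is monoidal by uniqueness. This proves (i).

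For (ii), put $\Phi(M):=\varinjlim\Phi(N)$, where $N$ runs over the subobjects of $M$ of finite length. A short exact sequence $0\to M'\to M\to M''\to0$ is the directed union of the sequences $0\to N\cap M'\to N\to N/(N\cap M')\to0$. Directed colimits in $\mc D$ are exact, so the extension is left exact. If the tensor product of $\mc D$ commutes with direct sums, then it commutes with all colimits. The monoidal structure then passes to the colimit, because $M_1\otimes_IM_2$ is the directed union of the $N_1\otimes_IN_2$ with $N_i\subset M_i$ of finite length.
\end{proof}

\begin{rem}
The exactness convention of \cite{UTC} is not repeated in \cite{PT}. We used only the left exactness of the tensor product of $\mc D$, and this cannot be dropped. Take for $\mc D$ the modules over $X=\CC[\varepsilon]/(\varepsilon^2)$, with $X_0=(\varepsilon)$, $Y=X/X_0$ and ${\bf q}=0$. The existence of $\Phi$ would make $X_0\otimes Y\to X\otimes Y$ a monomorphism, but this is the zero map on a nonzero module.
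\end{rem}

\section{Ext-groups between simple objects}

We finish by deriving \cite[Corollaries~5.29, 6.9]{PT} from Theorem~\ref{Theo count}. The two Koszul complexes that we use are known from \cite{SS} and \cite{UTC}. Write $N^\lambda_{\sigma\tau}$ for Littlewood--Richardson coefficients, $\tau^\perp$ for the conjugate of $\tau$, and $w(\bm\lambda)$ for the weight of the type of $\bm\lambda$. For $\bm\lambda=(\lambda_\bullet;\mu_\bullet)$ and $\bm\kappa=(\kappa_\bullet;\nu_\bullet)$ put
$$
p^{\lambda_\bullet}_{\kappa_\bullet}:=\sum_{\sigma_\bullet,\tau_\bullet}\prod_{\alpha=-1}^tN^{\lambda_\alpha}_{\sigma_\alpha\tau_{\alpha+1}^\perp}N^{\kappa_\alpha}_{\sigma_\alpha\tau_\alpha}\;,\qquad\text{where }\tau_{-1}=\tau_{t+1}=\emptyset\;,
$$
$$
e^{\bm\lambda}_{\bm\kappa}:=\sum_{\xi,\eta,\delta}N^{\lambda_{-1}}_{\xi\delta}N^{\mu_{-1}}_{\eta\delta^\perp}\;p^{(\xi,\lambda_0,\dots,\lambda_t)}_{\kappa_\bullet}\;p^{(\eta,\mu_0,\dots,\mu_t)}_{\nu_\bullet}\;.
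$$
Let $\bm\kappa[\rho,\theta]$ be obtained from $\bm\kappa$ by replacing $\kappa_0,\nu_0$ with $\rho,\theta$.

\begin{theorem}
The groups $\Ext^q_\bT(K_{\bm\kappa},K_{\bm\lambda})$ and $\Ext^q_\TT(L_{\bm\kappa},L_{\bm\lambda})$ vanish unless $q=w(\bm\kappa)-w(\bm\lambda)$. For this $q$ their dimensions are, respectively,
$$
e^{\bm\lambda}_{\bm\kappa}\qquad\text{and}\qquad\sum_{\zeta,\rho,\theta}N^{\kappa_0}_{\rho\zeta}N^{\nu_0}_{\theta\zeta^\perp}\,e^{\bm\lambda}_{\bm\kappa[\rho,\theta]}\;.
$$
\end{theorem}

\begin{proof}
The objects $I_S$ are injective in $\bT$. Indeed, by Theorem~\ref{Theo count}(b), a morphism to $I_S$ from a subobject $M'\subset M$ extends to $M'+N$ for every $N\subset M$ of finite length, and Zorn's lemma applies. They are also injective in $\TT$, since $\Hom_\g(\bullet,I_S)=\Hom_\bT(I\otimes\bullet,I_S)$.

Let $S$ be the type of $\bm\lambda$, with $l$ left and $m$ right inner slots. To a left slot of level $\alpha$ attach the complex $V^*/V^*_\alpha\to V^*/V^*_{\alpha+1}$ in degrees $0,1$, and do likewise on the right. Let $A_S$ be the tensor product of these complexes. Form the double complex
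$$
C^{k,j}=\bigoplus_{|P|=k}\Lambda^k(\CC^P)\otimes I\otimes A^j_{S\setminus P}\;,
$$
where $P$ runs over the sets of disjoint pairs as in Definition~\ref{Def diagram}, and $S\setminus P$ consists of the unpaired slots. The differential in $k$ is the sum, over pairs $a$ in $S\setminus P$, of $a\wedge\bullet$ tensored with the contraction of $a$. The contraction is taken to be zero unless both slots of $a$ are in degree $0$.

The cohomology in $j$ is concentrated at $j=0$, where it equals $I\otimes L_{S^+}\otimes B^\bullet$ with
$$
B^k=\bigoplus_{|P|=k}\Lambda^k(\CC^P)\otimes V_*^{\otimes(l-k)}\otimes V^{\otimes(m-k)}\;.
$$
The complex $B^\bullet$ is a directed union of its analogues for $\CC^n$. Each of these is dual to the multilinear part of the Koszul complex of the $lm$ quadrics $\langle x_i,y_r\rangle$ on $(\CC^{n*})^l\times(\CC^n)^m$. For $n\ge lm$ the quadrics form a regular sequence, since setting suitable coordinates to zero turns them into monomials in disjoint variables. So $B^\bullet$ resolves $L_{S^-}$, and the total complex $C$ is an injective resolution of $K_S$.

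The multiplicity space $C_{\bm\lambda}$ of $\CC^{\bm\lambda}$ in $C$ is an injective resolution of $K_{\bm\lambda}$. Its differentials come from noninvertible diagrams, so they vanish on socles by (\ref{For kernel}). Hence $\dim\Ext^q_\bT(K_{\bm\kappa},K_{\bm\lambda})$ is the multiplicity of $I_{\bm\kappa}$ in $C^q_{\bm\lambda}$. All summands of $C^q$ have weight $w(\bm\lambda)+q$, which gives the vanishing.

To find the multiplicity, note that the sum over $P$ is induced from the stabilizer of one $P$, and that inducing the sign character of the diagonal $\mk S_k$ to $\mk S_k\times\mk S_k$ gives $\bigoplus_{|\delta|=k}\CC^\delta\otimes\CC^{\delta^\perp}$. This replaces $\lambda_{-1},\mu_{-1}$ by $\xi,\eta$ with multiplicity $\sum_\delta N^{\lambda_{-1}}_{\xi\delta}N^{\mu_{-1}}_{\eta\delta^\perp}$. Next, the Schur functor of shape $\lambda$ takes a complex $W\to W'$ in degrees $0,1$ to $\bigoplus N^\lambda_{\sigma\tau^\perp}W_\sigma\otimes W'_\tau$, where subscripts denote Schur functors. Multiplying the factors of equal side and level gives the numbers $p$. The total multiplicity is $e^{\bm\lambda}_{\bm\kappa}$.

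For $\TT$, put $F=V^*/V_*\otimes\bar V/V$. The de Rham complex $I\otimes\Lambda^\bullet F$ of the polynomial algebra $I$ is a $\g$-equivariant resolution of $\CC$. Tensoring it with $L_{\bm\lambda}$ gives a spectral sequence
$$
E_1^{i,j}=\Ext^j_\TT(L_{\bm\kappa},K_{\bm\lambda}\otimes\Lambda^iF)\Longrightarrow\Ext^{i+j}_\TT(L_{\bm\kappa},L_{\bm\lambda})\;.
$$
As before, $\dim E_1^{i,j}$ is the multiplicity of $I_{\bm\kappa}$ in $C^j_{\bm\lambda}\otimes\Lambda^iF$. It vanishes unless $i+j=w(\bm\kappa)-w(\bm\lambda)$, so the spectral sequence degenerates. The decomposition $\Lambda^iF=\bigoplus_{|\zeta|=i}(V^*/V_*)_\zeta\otimes(\bar V/V)_{\zeta^\perp}$ yields the second formula.
\end{proof}

\begin{rem}
The degree $w(\bm\kappa)-w(\bm\lambda)$ agrees with the summation conditions in the two corollaries of \cite{PT}. In the closed expression for it in \cite[Theorem~5.28]{PT}, the term $|\lambda|-|\kappa|$ should read $\frac12(|\lambda|-|\kappa|+|\mu|-|\nu|)$.
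\end{rem}

\end{document}
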